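# Layer Exchange as a Converse Technique and its Application to the Gaussian Relay Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use an exchange of Gaussian layers, akin to quantization splitting in distributed source coding, to prove a converse for the full-duplex Gaussian relay channel. We show that the rate loss of compress-and-forward, measured from the broadcast cut-set bound, is asymptotically unavoidable when the relay has a strong link to the destination or a weak link from the source. This determines exactly how fast the capacity approaches its limit as the relay power grows. It also determines the first-order gain from a weak relay.

## I. Introduction

The capacity of the Gaussian relay channel [1], [2] is a long-standing open problem. Let $S_{12}$, $S_{13}$, $S_{23}$ be the signal-to-noise ratios (SNRs) of the source–relay, source–destination and relay–destination links. The broadcast cut-set bound and the compress-and-forward scheme [3, Ch. 16] give $R_{CF}\le C\le C_\infty$, where
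$$
C_\infty=\tfrac12\log(1+S_{12}+S_{13}),\qquad R_{CF}=C_\infty-\tfrac12\log(1+\theta),\qquad \theta=\frac{S_{12}}{1+S_{13}+S_{23}}. \tag{1}
$$
The two bounds meet as $\theta\to0$ (see [4]). The question is how much of the Wyner–Ziv penalty $\frac12\log(1+\theta)$ must be paid by a relay that knows the codebook. For a weak relay, this penalty has the same order as the whole benefit of relaying.

Cover [5] asked whether the penalty can vanish when the relay has a separate link of finite rate. Wu, Barnes and Özgür [6] showed that in the Gaussian case it cannot; see also [7], [8] and, for two relays, [9]. A proposed general capacity formula [10] was recently refuted in [11]. For the full-duplex channel, the best converse we know is that of El Gamal, Gohari and Nair [12], which improves on [13]. As $S_{23}\to\infty$, it accounts for at most the fraction
$$
\beta=\frac{S_{13}}{1+S_{12}+S_{13}}
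$$
of the penalty, as we check in Section III. We prove that the correct fraction is one. Specifically, for all positive SNRs,
$$
R_{CF}\le C\le R_{CF}+80\,\beta^{-5/2}\,\theta^{11/10}.
$$

One step of our proof echoes the successive Wyner–Ziv scheme of Chen and Berger [14]. They split each description into nested layers and interleave the layers of different encoders. Progress is tracked through the rate of a description conditioned on the remote source, a parameter due to Oohama [15]. We apply a similar layering to an arbitrary relay code. The relay sample and the direct observation are each split into a continuum of Gaussian layers, and layers of one are exchanged for layers of the other. We then show that the relay's quantization error is almost uncorrelated with the nonlinear part of the optimal estimate of the codeword.

Several other ingredients are borrowed. The auxiliary variable $V_t$ below is that of [12]. Transportation inequalities were applied to relaying in [8]. That estimation of a good code is nearly linear below its design SNR was observed in [16].

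Section II describes the model and proves the exchange inequality. Section III proves the decorrelation property and the capacity bound. Section IV concludes.

Logarithms are natural. Boldface letters are $n$-vectors, and we write $Z^t=(Z_1,\dots,Z_t)$ and $Z_{>t}=(Z_{t+1},\dots,Z_n)$. We put $\langle A,B\rangle=\mathbb E[AB]$ for scalars and $\langle\mathbf A,\mathbf B\rangle=\frac1n\mathbb E[\mathbf A^T\mathbf B]$ for $n$-vectors, with norm $\|\cdot\|$. Let $\operatorname{mmse}(A|\mathcal G)=\|A-\mathbb E[A|\mathcal G]\|^2$. The conditional entropy power of a scalar is $\mathsf N(A|\mathcal G)=e^{2h(A|\mathcal G)}/(2\pi e)$.

## II. Splitting the Relay Description

Put $P=S_{12}+S_{13}$, $a=\sqrt{S_{12}/P}$ and $b=\sqrt{S_{13}/P}$, so that $a^2+b^2=1$. After scaling, the relay and the destination receive
$$
Z_t=aX_t+N_t,\qquad Y_t=bX_t+U_t+N'_t,
$$
where all noises are independent standard Gaussians.

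**Definition 2.1.** A code consists of a codeword $\mathbf X$, which is a function of a uniform message, relay maps $U_t=f_t(Z^{t-1})$, and a decoder acting on $\mathbf Y$. It must satisfy $\|\mathbf X\|^2\le P$ and $\|\mathbf U\|^2\le S_{23}$. The capacity $C$ is the supremum of the rates attainable with vanishing error probability. The *deficit* of a code is
$$
\Gamma=C_\infty-\tfrac1nI(\mathbf X;\mathbf Y).
$$

By Fano's inequality, a lower bound on $\Gamma$ that holds for all codes is a lower bound on $C_\infty-C$. From now on the code is fixed.

An *observation of $X$ at SNR $\sigma$* is $\sigma X$ plus independent Gaussian noise of variance $\sigma$. The sum of observations with independent noises is a sufficient statistic for them, and the SNRs add. In particular,
$$
\mathbf T=a\mathbf Z+b(\mathbf Y-\mathbf U)=\mathbf X+a\mathbf N+b\mathbf N'
$$
is an observation at SNR 1 that is sufficient for $(\mathbf Z,\mathbf Y)$. Hence $\Gamma\ge0$.

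Let $m(\sigma)=P/(1+P\sigma)$, and note that $\beta=b^2m(1)$. If $O$ is an observation of $X$ at SNR $\sigma$ and $\|X\|^2\le P$, then
$$
\|X-m(\sigma)O\|^2\le m(\sigma),\qquad 
\|\mathbb E[X|\mathcal G,O]-m(\sigma)O\|^2\le m(\sigma)-\operatorname{mmse}(X|\mathcal G,O). \tag{2}
$$
The second inequality follows from the first by orthogonality.

We also use the I-MMSE relation [17]. For a finite-variance input and side information $\mathcal G$, both independent of the noise, the derivative in $\sigma$ of $I(X;O|\mathcal G)$ per dimension is $\frac12\operatorname{mmse}(X|\mathcal G,O)$. This derivative is continuous and nonincreasing.

Let $\varepsilon(\sigma)=m(\sigma)-\operatorname{mmse}(\mathbf X|\mathbf O)\ge0$, where $\mathbf O$ is an observation of $\mathbf X$ at SNR $\sigma$. Define
$$
r=\tfrac1nI(\mathbf Z;\mathbf Y|\mathbf X),\qquad g^*=\frac{\theta}{m(1)}\cdot\frac{e^{-2\Gamma}}{1+\sqrt{2\Gamma}}. \tag{3}
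$$

**Lemma 2.1.**

(i) $\int_0^1\varepsilon(\sigma)\,d\sigma\le2\Gamma$.

(ii) If $\mathbf Y'=\mathbf Y+\sqrt\delta\,\mathbf E'$, with $\mathbf E'$ an independent standard Gaussian vector, then $I(\mathbf X,\mathbf Z;\mathbf Y|\mathbf Y')\le n\delta/2$.

(iii) $a^2e^{-2r}\ge g^*$.

*Proof.* (i) The integral equals $2C_\infty-\frac2nI(\mathbf X;\mathbf T)$, and $I(\mathbf X;\mathbf T)\ge I(\mathbf X;\mathbf Y)$.

(ii) We have $h(\mathbf Y|\mathbf Y')\le\frac n2\log(2\pi e\delta)$ and $h(\mathbf Y|\mathbf Y',\mathbf X,\mathbf Z)=\frac n2\log\frac{2\pi e\delta}{1+\delta}$.

(iii) Let $\hat X_t=\mathbb E[X_t|Z^{t-1},Y^{t-1}]=\mathbb E[X_t|T^{t-1}]$. The chain rule and the Gaussian entropy bound give
$$
C_\infty-\Gamma\le\tfrac1nI(\mathbf X;\mathbf T)\le\tfrac12\log(1+P-\|\hat{\mathbf X}\|^2).
$$
Thus $b^2\|\hat{\mathbf X}\|^2\le2\Gamma b^2(1+P)\le2\Gamma(1+S_{13})$. Since $\langle\mathbf X,\mathbf U\rangle=\langle\hat{\mathbf X},\mathbf U\rangle$,
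$$
\|\mathbf Y\|^2\le1+S_{13}+S_{23}+2\sqrt{2\Gamma(1+S_{13})S_{23}}\le(1+S_{13}+S_{23})(1+\sqrt{2\Gamma}).
$$
Now use $r+C_\infty-\Gamma=\frac1nI(\mathbf X,\mathbf Z;\mathbf Y)\le\frac12\log\|\mathbf Y\|^2$. ∎

Next we split the descriptions. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Put
$$
V_t=(Z^{t-1},Y_{>t}),\qquad \Omega_t=(Z^{t-1},T_{>t}),
$$
$$
X=X_Q,\qquad A=aZ_Q,\qquad V=(Q,V_Q),\qquad \Omega=(Q,\Omega_Q).
$$
We regard $V$ as the description of the relay sample $A$ that the code supplies. With two further independent Brownian motions $B$ and $B'$, define
$$
O_\gamma=\gamma X+B_\gamma,\qquad W_u=uA+B'_u,\qquad \mathcal F_{\gamma,u}=(V,O_\gamma,W_u),\qquad g_u=\mathsf N(A|\mathbf X,V,W_u).
$$
The $O_\gamma$, $0\le\gamma\le b^2$, are nested layers of the direct observation. The $W_u$, $u\ge0$, are nested refinements of the relay description. Finally, let
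$$
\Psi(\gamma,u)=\tfrac12\log\bigl(1+\gamma m(a^2)\bigr)+I(\mathbf X;A|V)-I(\mathbf X;O_\gamma,W_u|V).
$$

**Lemma 2.2.**

(i) $g_0=a^2e^{-2r}$.

(ii) $\Gamma\ge\Psi(b^2,u)$ and $\Psi(\gamma,u)\ge I(\mathbf X;A|\mathcal F_{\gamma,u})$ for all $\gamma,u$.

(iii) The variables
$$
\varphi_\gamma=\mathbb E[X|\Omega,A+O_\gamma]-m(a^2+\gamma)(A+O_\gamma)
$$
satisfy $\int_0^{b^2}\|\varphi_\gamma\|^2d\gamma\le2\Gamma$.

*Proof.* By strict causality, $Z^{t-1}$ determines $U^t$. We record the following consequence.

(∗) Given $(\mathbf X,Z^{t-1})$, knowing $Y^t$ is the same as knowing $N'_1,\dots,N'_t$. These noises are independent of $(\mathbf X,\mathbf Z,N'_{>t})$.

(i) By (∗), $\sum_th(Z_t|\mathbf X,V_t)=h(\mathbf Z|\mathbf X,\mathbf Y)=\frac n2\log(2\pi e)-nr$.

(ii) Telescoping $I(\mathbf X;Z^t,Y_{>t})$ over $t$ gives
$$
I(\mathbf X;\mathbf Y)-I(\mathbf X;\mathbf Z)=\sum_t\bigl[I(\mathbf X;Y_t|V_t)-I(\mathbf X;Z_t|V_t)\bigr]=n\bigl[I(\mathbf X;O_{b^2}|V)-I(\mathbf X;A|V)\bigr].
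$$
The last step holds because $V_t$ determines $U_t$. As $I(\mathbf X;\mathbf Z)\le\frac n2\log(1+a^2P)$, we get $\Gamma\ge\Psi(b^2,0)\ge\Psi(b^2,u)$.

Expanding $I(\mathbf X;A,O_\gamma,W_u|V)$ in two orders gives
$$
\Psi(\gamma,u)-I(\mathbf X;A|\mathcal F_{\gamma,u})=\tfrac12\log\bigl(1+\gamma m(a^2)\bigr)-I(\mathbf X;O_\gamma|V,A).
$$
This is nonnegative because $\operatorname{mmse}(X|V,A)\le m(a^2)$.

(iii) The same telescoping with $\mathbf T$ in place of $\mathbf Y$ gives
$$
I(\mathbf X;\mathbf T)-I(\mathbf X;\mathbf Z)=\sum_t\bigl[I(X_t;T_t|\Omega_t)-I(X_t;Z_t|\Omega_t)\bigr].
$$
Apply the I-MMSE relation to both sides. Since $A+O_\gamma$ is an observation at SNR $a^2+\gamma$,
$$
\int_0^{b^2}\bigl[m(a^2+\gamma)-\operatorname{mmse}(X|\Omega,A+O_\gamma)\bigr]d\gamma=\int_{a^2}^1\varepsilon(\sigma)\,d\sigma\le2\Gamma .
$$
Now use (2). ∎

Part (iii) controls $\varphi_\gamma$ for most $\gamma$, but not at the endpoint $\gamma=b^2$. The next theorem lets us move away from that endpoint. We remove layers of the direct observation and add layers of the relay description.

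**Theorem 2.1.** For every $\gamma\in(0,b^2)$ there is a $u\ge(b^2-\gamma)m(1)/g^*$ such that $g_u\le g^*$ and
$$
2\Gamma+\log\bigl(1-m(1)g^*\bigr)\ \ge\ 2I(\mathbf X;A|\mathcal F_{\gamma,u})+\log\bigl(1-m(a^2+\gamma)g_u\bigr). \tag{4}
$$

*Proof.* At a general point $(\gamma,u)$, write $m=m(a^2+\gamma)$ and $g=g_u$. Note that $mg<1$, since $g\le a^2$. Let $\tilde X$ and $\tilde A$ be the deviations of $X$ and $A$ from their conditional means given $\mathcal F_{\gamma,u}$. Put
$$
D_X=\|\tilde X\|^2,\qquad D=\|\tilde A\|^2,\qquad c=\langle\tilde X,\tilde A\rangle,\qquad G=\operatorname{mmse}(A|\mathbf X,V,W_u).
$$
Given $(\mathbf X,Q)$, the layer $O_\gamma$ carries only independent noise, so $G\le\|\tilde A-g\tilde X\|^2$. By (2), $\|\tilde X-m\tilde A\|^2\le m$. That is,
$$
G-D+2gc-g^2D_X\le0,\qquad D_X-2mc+m^2D-m\le0. \tag{5}
$$

We have $I(\mathbf X;O_\gamma,W_u|V)=I(X,A;O_\gamma,W_u|V)-I(A;W_u|\mathbf X,V)$. The I-MMSE relation therefore gives
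$$
2\partial_\gamma\Psi=m-D_X,\qquad 2\partial_u\Psi=G-D,\qquad \frac{dg}{du}=-gG.
$$
Each MMSE is monotone and continuous in each variable, hence jointly continuous. Set $\Phi=2\Psi+\log(1-mg)$. Since $\partial_\gamma m=-m^2$,
$$
\partial_\gamma\Phi=\frac m{1-mg}-D_X,\qquad \partial_u\Phi=\frac G{1-mg}-D.
$$
Along a path with $d\gamma/du=-g/m$ we obtain
$$
(1-mg)\frac{d\Phi}{du}=G-(1-mg)D-g+\frac gm(1-mg)D_X .
$$
The right side is the first expression in (5) plus $g/m$ times the second. So $\Phi$ is nonincreasing along the path.

By Lemmas 2.1(iii) and 2.2(i), $g_0\ge g^*$. Also $g_u\le1/u$. Start the path at $(b^2,u_0)$, where $g_{u_0}=g^*$. From $G\le a^2/(1+a^2u)$ we get $g_u\ge g_0/(1+a^2u)$, so the path reaches the prescribed $\gamma$ at a finite $u$. Its speed $g/m$ is at most $g^*/m(1)$, which gives the lower bound on $u$. Applying Lemma 2.2(ii) at the two ends yields (4). ∎

## III. Capacity Near the Broadcast Bound

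It remains to show that the right side of (4) is almost nonnegative. For this we need a notion of quantization error that makes sense for any code.

**Definition 3.1.** Suppose $h(A|\mathcal G)$ is finite. The *normalized error* of $A$ given $\mathcal G$ is
$$
\xi_{\mathcal G}=F_0^{-1}\bigl(F_{A|\mathcal G}(A)\bigr),
$$
where $F_{A|\mathcal G}$ is the conditional distribution function and $F_0$ is the standard Gaussian one.

The normalized error is standard Gaussian and independent of $\mathcal G$. All conditional entropies of $A$ used below are finite, because $r$ is finite.

**Lemma 3.1.** We have $\langle A,\xi_{\mathcal G}\rangle\ge\sqrt{\mathsf N(A|\mathcal G)}$. If $\mathcal G\subseteq\mathcal G'$, then $\|\xi_{\mathcal G}-\xi_{\mathcal G'}\|^2\le2I(A;\mathcal G'|\mathcal G)$.

*Proof.* Talagrand's inequality [18] states that the monotone coupling of a law $\mu$ on $\mathbb R$ with $\mathcal N(0,1)$ has mean squared difference at most $2D_{KL}(\mu\,\|\,\mathcal N(0,1))$.

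Apply it to the law of $A/\lambda$ given $\mathcal G$, with $\lambda^2=\mathsf N(A|\mathcal G)$, and average. This gives $\|A/\lambda-\xi_{\mathcal G}\|^2\le\|A/\lambda\|^2-1$, which is the first claim.

For the second claim, apply it to the law of $\xi_{\mathcal G}$ given $\mathcal G'$. Given $\mathcal G'$, both errors are nondecreasing functions of $A$, so they are monotonically coupled. The averaged divergence is $I(\xi_{\mathcal G};\mathcal G'|\mathcal G)\le I(A;\mathcal G'|\mathcal G)$. ∎

In the next two lemmas we assume $\Gamma\le\theta\le1$ and put $s=\theta^{-1/5}$. Let $\mathbf T^-=\mathbf T+\mathbf E/\sqrt s$, with $\mathbf E$ an independent standard Gaussian vector. The first lemma says that the codeword and the channel output nearly determine $\mathbf T$. They need not determine $\mathbf Z$ or $\mathbf U$.

**Lemma 3.2.** $\frac2nI(\mathbf Z;\mathbf T^-|\mathbf X,\mathbf Y)\le38\,\beta^{-3}\theta^{1/5}$.

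*Proof.* See the Appendix. ∎

By Lemma 2.2(iii) we can fix $\gamma\in[b^2/4,b^2/2]$ such that $\varphi=\varphi_\gamma$ satisfies $\|\varphi\|^2\le8\theta/b^2$. Take $u$ from Theorem 2.1. Write $\sigma=a^2+\gamma$, $m=m(\sigma)$ and $\mathcal F=\mathcal F_{\gamma,u}$. Since $m(1)\le m\le1/\sigma\le4/b^2$ and $g^*\le\theta/m(1)$,
$$
\frac{\|\varphi\|^2}m\le\frac{8\theta}\beta,\qquad \frac mu\le\frac1{\sigma u}\le\frac{8\theta}{\beta^2},\qquad mg_u\le\frac{4\theta}\beta. \tag{6}
$$
Let $\eta$ be the normalized error of $A$ given $(\mathbf X,V,W_u)$. It is also the normalized error given $(\mathbf X,\mathcal F)$.

**Lemma 3.3.** $\langle\varphi,\eta\rangle^2\le62\,\beta^{-3}\theta^{1/5}\,\|\varphi\|^2$.

*Proof.* Work conditionally on $Q=t$, and let $\mathcal H=(\mathbf X,Z^{t-1})$. Put
$$
M_t=B_\gamma/\sqrt\gamma,\qquad (a_t,b_t)=\bigl(a/\sqrt\sigma,\sqrt{\gamma/\sigma}\bigr),
$$
and put $M_j=N'_j$, $(a_j,b_j)=(a,b)$ for $j>t$. Then $a_j^2+b_j^2=1$ and $b_j^2\ge b^2/4$. For $j\ge t$, rotate the noises:
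$$
K_j=a_jN_j+b_jM_j,\qquad L_j=b_jN_j-a_jM_j.
$$
The letters $K,L,M,N$ denote the corresponding tuples over $j\ge t$. The entries of $(K,L)$ are independent standard Gaussians, independent of $(\mathcal H,B'_u)$.

We have $A+O_\gamma=\sigma X_t+\sqrt\sigma K_t$ and $T_j=X_j+K_j$ for $j>t$. So $\varphi$ is a function of $(\mathcal H,K)$. By the Cauchy–Schwarz inequality, it suffices to bound the average over $t$ of $\|\zeta\|^2$, where $\zeta=\mathbb E[\eta|\mathcal H,K]$.

Let $\zeta_k$ be the component of $\zeta$ of Hermite degree $k$ in $K$, and let $K^-_j=K_j+E_j/\sqrt s$. Conditioning on $(\mathcal H,K^-)$ keeps these components orthogonal and multiplies $\|\zeta_k\|^2$ by $(s/(1+s))^k\ge1-k/s$. Hence
$$
\|\zeta\|^2\le\bigl\|\mathbb E[\eta|\mathcal H,K^-]\bigr\|^2+\frac1s\sum_kk\|\zeta_k\|^2. \tag{7}
$$

*First term of (7).* Let $\mathcal G=(\mathbf X,V,W_u,M_t)$ and $\mathcal G'=(\mathcal G,K^-)$. Then $\eta=\xi_{\mathcal G}$, while $\xi_{\mathcal G'}$ is independent of $(\mathcal H,K^-)$. By Lemma 3.1, the first term is at most
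$$
2I(A;K^-_{>t}|\mathcal G)+2I(A;K^-_t|\mathcal G,K^-_{>t}).
$$
Given $\mathcal G$, the variable $K^-_t$ is a known shift of $A/\sqrt\sigma+E_t/\sqrt s$. Since $\operatorname{mmse}(A|W_u)\le1/u$, the second summand is at most $s/(\sigma u)$.

In the first summand, $M_t$ is independent of the other variables. Removing $W_u$ from the conditioning cannot decrease it, because $W_u$ is a noisy copy of $A$. By (∗), this summand is therefore at most $2I(Z_t;\mathbf T^-|\mathbf X,Z^{t-1},\mathbf Y)$. The chain rule, Lemma 3.2 and (6) show that the first term of (7), averaged over $t$, is at most
$$
\frac2nI(\mathbf Z;\mathbf T^-|\mathbf X,\mathbf Y)+\frac s{\sigma u}\le46\,\beta^{-3}\theta^{1/5}. \tag{8}
$$

*Second term of (7).* We first show that $\eta$ has low degree in the destination noise. It is a function of $(\mathcal H,B'_u,N,M)$ that does not involve $M_t$. Let $\eta^{[\ell]}$ be its component of Hermite degree $\ell$ in $M$, and let $\mathcal E_t=\sum_\ell\ell\|\eta^{[\ell]}\|^2$.

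Take $\mathbf Y'$ as in Lemma 2.1(ii), and let $\eta'$ be the normalized error of $A$ given $(\mathcal H,Y'_{>t},W_u)$. The relay does not see $M$, so $\eta'$ is a function of $(\mathcal H,B'_u,N)$ and $M_{>t}+\sqrt\delta E'_{>t}$. Projecting $\eta$ onto such functions gives the first inequality in
$$
\sum_\ell\bigl(1-(1+\delta)^{-\ell}\bigr)\|\eta^{[\ell]}\|^2\le\|\eta-\eta'\|^2\le2I(A;Y_{>t}|\mathcal H,Y'_{>t},W_u)\le2I(Z_t;\mathbf Y|\mathbf X,Z^{t-1},\mathbf Y').
$$
The second inequality is Lemma 3.1, since adding $Y'_{>t}$ to the conditioning does not change $\eta$. The third follows by removing $W_u$ and using (∗).

By Lemma 2.1(ii), the right sides sum over $t$ to at most $n\delta$. Divide by $\delta$ and let $\delta\to0$. Fatou's lemma gives
$$
\frac1n\sum_t\mathcal E_t\le1. \tag{9}
$$

Now let $\eta_k$ be the component of $\eta$ of total degree $k$ in $(N,M)$. Total degree is invariant under rotation, so $\zeta_k=\mathbb E[\eta_k|\mathcal H,K]$. We have $b_j\partial_{K_j}=\partial_{M_j}+a_j\partial_{L_j}$. Gaussian integration by parts in $L_j$ gives
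$$
b_j\,\partial_{K_j}\zeta_k=\mathbb E[\partial_{M_j}\eta_k|\mathcal H,K]+a_j\,\mathbb E[L_j\eta_k|\mathcal H,K].
$$
Bessel's inequality gives $\sum_j\mathbb E[L_j\eta_k|\mathcal H,K]^2\le\mathbb E[\eta_k^2|\mathcal H,K]$. Therefore
$$
k\|\zeta_k\|^2=\sum_j\|\partial_{K_j}\zeta_k\|^2\le\frac8{b^2}\Bigl(\sum_j\|\partial_{M_j}\eta_k\|^2+\|\eta_k\|^2\Bigr).
$$
The sum of the right side over $k$ is $8(\mathcal E_t+1)/b^2$. By (9), the second term of (7), averaged over $t$, is at most $16/(b^2s)\le16\,\beta^{-3}\theta^{1/5}$. Adding (8) completes the proof. ∎

We can now prove the main result.

**Theorem 3.1.** For all $S_{12},S_{13},S_{23}>0$,
$$
R_{CF}\le C\le R_{CF}+80\,\beta^{-5/2}\theta^{11/10}.
$$

*Proof.* The lower bound is (1). Since $\log(1+\theta)\le\theta$, the upper bound follows once every code is shown to satisfy
$$
2\Gamma\ge\theta-160\,\beta^{-5/2}\theta^{11/10}. \tag{10}
$$
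This is trivial if $\Gamma>\theta$. It is also trivial if $\theta>\beta/8$, for then the right side is negative. So assume $\Gamma\le\theta\le\beta/8$.

Let $\xi=\xi_{\mathcal F}$, $\iota=I(\mathbf X;A|\mathcal F)$ and $x=mg_u$. By Lemma 3.1,
$$
\|\xi-\eta\|\le\sqrt{2\iota},\qquad \langle A,\xi\rangle\ge\sqrt{\mathsf N(A|\mathcal F)}\ge\sqrt{g_u}.
$$

We estimate $\langle X,\xi\rangle$ in two ways. First, $\xi$ is independent of $\mathcal F$, and $\eta$ is independent of $(\mathbf X,\mathcal F)$. With the notation of Theorem 2.1,
$$
\langle X,\xi\rangle=\langle\tilde X,\xi-\eta\rangle\le\bigl(\|\tilde X-m\tilde A\|+m\|\tilde A\|\bigr)\sqrt{2\iota}\le\bigl(\sqrt m+m/\sqrt u\bigr)\sqrt{2\iota}.
$$
Second, $\xi$ is a function of $(Q,\mathbf Z,Y_{>Q},O_\gamma,B'_u)$. By sufficiency, the conditional mean of $X$ given these variables is $m(A+O_\gamma)+\varphi$. As $\xi$ is independent of $O_\gamma$,
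$$
\langle X,\xi\rangle=m\langle A,\xi\rangle+\langle\varphi,\xi\rangle\ge m\sqrt{g_u}-|\langle\varphi,\eta\rangle|-\|\varphi\|\sqrt{2\iota}.
$$

Combining the two estimates gives $(1+p)\sqrt{2\iota}\ge\sqrt x-q$, where, by (6) and Lemma 3.3,
$$
p=\sqrt{\frac mu}+\frac{\|\varphi\|}{\sqrt m}\le\frac{6\sqrt\theta}\beta,\qquad q=\frac{|\langle\varphi,\eta\rangle|}{\sqrt m}\le\frac{23\,\theta^{3/5}}{\beta^2}.
$$
Since $(1+p)^{-2}\ge1-2p$, it follows that $2\iota\ge x-2q\sqrt x-2px$. Also $x\le4\theta/\beta\le\frac12$, so $\log(1-x)\ge-x-x^2$. The right side of (4) is thus at least
$$
-2q\sqrt x-2px-x^2\ge-(92+48+16)\,\beta^{-5/2}\theta^{11/10}.
$$
On the left side of (4), definition (3) gives
$$
-\log\bigl(1-m(1)g^*\bigr)\ge m(1)g^*\ge\theta\bigl(1-2\Gamma-\sqrt{2\Gamma}\bigr)\ge\theta-4\theta^{3/2}.
$$
Together these prove (10). ∎

The two limits below follow at once, since $\beta$ stays bounded away from zero in each.

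**Corollary 3.1 (strong relay–destination link).** For fixed $S_{12},S_{13}>0$,
$$
\lim_{S_{23}\to\infty}S_{23}\,(C_\infty-C)=\frac{S_{12}}2 .
$$

**Corollary 3.2 (weak source–relay link).** For fixed $S_{13},S_{23}>0$,
$$
\lim_{S_{12}\to0}\frac{C-\frac12\log(1+S_{13})}{S_{12}}=\frac{S_{23}}{2(1+S_{13})(1+S_{13}+S_{23})}.
$$

*Remark:* We compare Corollary 3.1 with the Gaussian bound of [12]. With independent Gaussian inputs and $Y^\circ=Y-U$, the bound in [12, Corollary 1] allows the rate
$$
C_\infty-I(V;Y^\circ|Z)-I(X;Z|V,Y^\circ)
$$
for any auxiliary $V$ generated from $(X,Z)$ with $I(V;Z)-I(V;Y^\circ)\le I(U;Y)$. Take $V=Z+\lambda a\tau X+\sqrt\tau N''$, where $N''$ is a new standard Gaussian. As $S_{23}\to\infty$, the constraint permits $\tau\sim(1+P)/S_{23}$. The two subtracted terms then add up to
$$
\frac{a^2\tau}2\Bigl[\lambda^2\bigl(m(a^2)-m(1)\bigr)+(1-\lambda)^2m(1)\Bigr]+o(\tau).
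$$
At $\lambda=m(1)/m(a^2)$ this is $(\beta+o(1))S_{12}/(2S_{23})$. For example, when $S_{12}=S_{13}=1$, that bound yields at most one third of the true gap.

*Remark:* Strict causality cannot be dropped. A relay allowed to send $U_t=(a/b)Z_t$ makes $\mathbf Y=\mathbf T/b$, and so attains $C_\infty$ with finite power [19].

## IV. Conclusion

We have shown that, to first order, every code for the Gaussian relay channel pays the whole Wyner–Ziv penalty when the relay–destination link is strong or the source–relay link is weak. In these regimes neither knowledge of the codebook nor coherent transmission changes the leading term. The proof splits the descriptions produced by an arbitrary code and exchanges their layers.

The result is asymptotic. The remainder in Theorem 3.1 has not been optimized and is informative only for very small $\theta$. The exact capacity at fixed SNRs is not determined here.

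## Appendix: Proof of Lemma 3.2

Take $\mathbf Y'$ as in Lemma 2.1(ii), and put
$$
\mathbf T'=a\mathbf Z+\frac b{1+\delta}(\mathbf Y'-\mathbf U),\qquad \sigma'=a^2+\frac{b^2}{1+\delta},\qquad m'=m(\sigma')\ge\beta.
$$
Then $\mathbf T'$ is an observation of $\mathbf X$ at SNR $\sigma'$, and it is sufficient for $(\mathbf Z,\mathbf Y')$.

As $\delta$ ranges over $[\theta^{3/5},2\theta^{3/5}]$, the value $\sigma'$ covers an interval of length at least $b^2\theta^{3/5}/6$. By Lemma 2.1(i) and (2), we can fix $\delta$ in this range so that $\boldsymbol\psi=\mathbb E[\mathbf X|\mathbf T']-m'\mathbf T'$ satisfies
$$
\|\boldsymbol\psi\|^2\le\varepsilon(\sigma')\le12\,\theta^{2/5}/\beta. \tag{11}
$$

Split $\mathbf T'$ into layers $\mathbf W'_v=v\mathbf T'+\mathbf B''_v$, where $\mathbf B''$ is a new Brownian motion. Put
$$
D_v=\operatorname{mmse}(\mathbf T'|\mathbf Y',\mathbf W'_v),\qquad G_v=\operatorname{mmse}(\mathbf T'|\mathbf X,\mathbf Y',\mathbf W'_v),\qquad H_v=D_v-G_v.
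$$
By the I-MMSE relation and Lemma 2.1(ii),
$$
\int_0^sH_v\,dv=\tfrac2nI(\mathbf X;\mathbf W'_s|\mathbf Y')\le2C_\infty-\tfrac2nI(\mathbf X;\mathbf Y')\le2\Gamma+\delta\le4\theta^{3/5}. \tag{12}
$$

Let $\tilde{\mathbf X}$ and $\tilde{\mathbf T}$ be the deviations of $\mathbf X$ and $\mathbf T'$ from their conditional means given $(\mathbf Y',\mathbf W'_v)$. Sufficiency of $\mathbf T'$ gives
$$
\langle\tilde{\mathbf X},\tilde{\mathbf T}\rangle=m'D_v+\langle\boldsymbol\psi,\tilde{\mathbf T}\rangle\ge m'D_v-\|\boldsymbol\psi\|\sqrt{D_v}.
$$
The conditional mean of $\tilde{\mathbf T}$ given $(\mathbf X,\mathbf Y',\mathbf W'_v)$ has squared norm $H_v$. So, by (2),
$$
\langle\tilde{\mathbf X},\tilde{\mathbf T}\rangle\le\|\tilde{\mathbf X}\|\sqrt{H_v}\le\bigl(\sqrt{m'}+m'\sqrt{D_v}\bigr)\sqrt{H_v}.
$$
Hence $D_v\le\sqrt{D_v}\bigl(\|\boldsymbol\psi\|/m'+\sqrt{H_v}\bigr)+\sqrt{H_v/m'}$. The inequality of arithmetic and geometric means turns this into
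$$
G_v\le D_v\le2\|\boldsymbol\psi\|^2/m'^2+2H_v+2\sqrt{H_v/m'}.
$$
Integrate, using (11), (12) and the Cauchy–Schwarz inequality:
$$
\int_0^sG_v\,dv\le24\,\beta^{-3}\theta^{1/5}+8\,\theta^{3/5}+4\,\beta^{-1/2}\theta^{1/5}\le36\,\beta^{-3}\theta^{1/5}. \tag{13}
$$

Finally,
$$
\mathbf T-\mathbf T'-(1-\sigma')\mathbf X=b\Bigl(\mathbf N'-\frac{\mathbf N'+\sqrt\delta\,\mathbf E'}{1+\delta}\Bigr)
$$
is white Gaussian with variance $1-\sigma'\le\delta$, and it is independent of $(\mathbf X,\mathbf Z,\mathbf Y')$. Given $\mathbf X$, therefore, $\mathbf T^-$ is a known shift of $\mathbf T'$ plus independent noise of variance $1/s'=1/s+1-\sigma'$. Since $(\mathbf Z,\mathbf Y)$ determines $\mathbf T$,
$$
\begin{aligned}
\tfrac2nI(\mathbf Z;\mathbf T^-|\mathbf X,\mathbf Y)&=\tfrac2nh(\mathbf T^-|\mathbf X,\mathbf Y)-\log\frac{2\pi e}s\\
&\le\tfrac2nh(\mathbf T^-|\mathbf X,\mathbf Y')-\log\frac{2\pi e}s\\
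&=\log\frac s{s'}+\int_0^{s'}G_v\,dv .
\end{aligned}
$$
Here $s'\le s$ and $\log(s/s')\le s\delta\le2\theta^{1/5}$. The lemma now follows from (13). ∎

## References

[1] E. C. van der Meulen, "Three-terminal communication channels," *Adv. Appl. Probab.*, vol. 3, 1971.

[2] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[3] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[4] G. Kramer, M. Gastpar, and P. Gupta, "Cooperative strategies and capacity theorems for relay networks," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[5] T. M. Cover, "The capacity of the relay channel," in *Open Problems in Communication and Computation*. Springer, 1987.

[6] X. Wu, L. P. Barnes, and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

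[7] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[8] Y. Bai, X. Wu, and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[9] D. Gündüz, Y. Liu, and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034, 2026.

[10] J. Ponniah, "The capacity of the relay channel," arXiv:2609.15709, 2026.

[11] C. H. M. Shiu, "Counterexample to a proposed capacity characterization of the relay channel," arXiv:2609.18727, 2026.

[12] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," *IEEE Trans. Inf. Theory*, vol. 68, 2022; arXiv:2101.11139.

[13] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

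[14] J. Chen and T. Berger, "Successive Wyner–Ziv coding scheme and its application to the quadratic Gaussian CEO problem," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[15] Y. Oohama, "The rate-distortion function for the quadratic Gaussian CEO problem," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

[16] M. Peleg, A. Sanderovich, and S. Shamai, "On extrinsic information of good binary codes operating over Gaussian channels," *Eur. Trans. Telecommun.*, vol. 18, 2007.

[17] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[18] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, vol. 6, 1996.

[19] A. El Gamal, N. Hassanpour, and J. Mammen, "Relay networks with delays," *IEEE Trans. Inf. Theory*, vol. 53, 2007.
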